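\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Search and Rescue on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In the search and rescue game, a Hider places $k$ targets on the vertices of a graph, and a Searcher, who risks capture at each new vertex, tries to recover them all. Solutions are known only for special graphs such as trees and certain cycles. For one target, we show that on every graph a network flow problem determines the value of the game to within a factor of $e$, and that this constant is exact for our bound. Strategies within a factor of $2.72$ of optimal can be found for both players in polynomial time, although computing the exact value is NP-hard. We then show that no such result is to be expected for more targets. For each fixed $k\ge2$ and $\varepsilon>0$, the value on $n$ vertices cannot be approximated in polynomial time within a factor of $2^{(\log n)^{1-\varepsilon}}$, unless NP has quasi-polynomial time algorithms.
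\end{abstract}

\section{Introduction}

A team working its way through a collapsed building is in danger in every new place it enters, and the layout of the building limits the order in which these places can be reached. \cite{L20} modeled this situation by the \emph{search and rescue game}. A Hider puts $k$ targets on the vertices of a rooted graph. A Searcher examines the vertices one at a time, each adjacent to one she has already secured, and survives vertex $v$ with a known probability $p_v$. She wins if she recovers every target.

Lidbetter solved the game when the order of search is unrestricted, and for one target on a tree. He asked what happens on other graphs and with more targets. \cite{LX23} studied cycles, where for one target they found solutions for equal probabilities and in some other cases, and an approximation whose ratio depends on the spread of the probabilities. Here we allow any graph and any probabilities. We find that the game can be solved to within a constant factor when there is one target and, under a standard complexity assumption, only then.

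After recalling the game in Section~\ref{sec:prelim}, we define in Section~\ref{sec:flow} a number $U$ by means of a flow that loses mass at each vertex. The dual of the flow problem gives a Hider strategy that holds the payoff to at most $U$. Section~\ref{sec:one} contains our main result: for one target, the value $V$ satisfies
\[
U/e\le V\le U
\]
on every graph, and neither constant can be improved. Strategies that essentially meet these bounds can be computed in polynomial time. By comparison, applying Lidbetter's solution to the best spanning tree can lose a factor of order $\log n$. We also show that the exact value is NP-hard to compute, even if all the probabilities equal $1/2$. In Section~\ref{sec:two} we prove that with two or more targets even a very rough approximation is intractable.

The work closest to our flow bound is that of \cite{BF23}, who solved a search and rescue game on the chains of a partially ordered set using a dissipative flow. Their Searcher may pass a location without risk if she does not search it, and she never turns back. Ours must survive every vertex on her way, and may branch. The flow then gives only an upper bound, and the difficulty is to construct searches that come close to it. Our construction merges vertices into blocks, as in the sequencing algorithms of \cite{MS79}, while building a dual solution, as in \cite{GW95}. The searches it produces are roughly paths with small sets attached, a shape familiar from the discounted-reward and regret-bounded routing problems of \cite{Blum07} and \cite{FS14}.

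The mode of search used in the game is the \emph{expanding search} of \cite{AL13}. When the payoff is the time taken to find a point of a continuous network, \cite{AL19} gave strategies within a factor of about $1.2$ of optimal on every network. Such guarantees do not carry over to our payoff, because multiplying the accumulated risk by a constant raises the survival probability to a power. \cite{HLP19} showed how to solve a game approximately given an approximate best response. We use the same principle, but we do not approximate the best response. Instead we answer each Hider strategy with a search that does well in comparison with $U$.

To our knowledge, no constant-factor solution of the search and rescue game on general graphs was previously known.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected undirected graph with a set $S$ of $n$ vertices and a root $O$. Each vertex $v$ has a probability $p_v\in(0,1)$. In computational statements these are rational numbers written in binary. (A riskless vertex can be given probability $1-\delta/n$; doing this for all such vertices multiplies each payoff by at least $1-\delta$.)

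A \emph{search} is an ordering $\sigma$ of $S$ that starts with $O$ and in which each later vertex is adjacent to an earlier one. We often specify only the beginning of a search, the rest being arbitrary. The Hider chooses a set $H$ of $k$ vertices. For $A\subseteq S$, put $\pi(A)=\prod_{v\in A}p_v$. The payoff $P(H,\sigma)$ is $\pi(A)$, where $A$ is the shortest initial segment of $\sigma$ containing $H$. The Searcher maximizes and the Hider minimizes, and we denote the value in mixed strategies by $V_k$. As in \cite{L20}, the search is fixed in advance and does not depend on where targets are found.

For $k=1$ we write $V$ for $V_1$ and $P(v,\sigma)$ for $P(\{v\},\sigma)$. For a vector $\mathbf x$ indexed by $S$, let $x(A)=\sum_{v\in A}x_v$ and $P(\mathbf x,\sigma)=\sum_v x_vP(v,\sigma)$.

We measure risk by the odds of capture, $z_v=(1-p_v)/p_v$. Since $p_v=1/(1+z_v)$,
\begin{equation}\label{eq:odds}
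\pi(A)\ge e^{-z(A)}\qquad\text{for all }A\subseteq S.
\end{equation}

\section{A Flow Bound on the Value}\label{sec:flow}

In this section and the next, $k=1$. Imagine that a mass $1/V$ of Searchers play an optimal strategy independently, so that a mass of at least $1$ survives each vertex. Route each captured Searcher from $O$ to the place of her capture, through vertices she has secured. The mass captured at $v$ is $z_v$ times the mass that survives $v$. The latter is at least $1$, and at least the mass routed onward from $v$. This suggests the following definition.

\begin{definition}[Flow bound]
A \emph{rescue flow} consists of a supply $\phi\ge0$ and numbers $f_{uv}\ge0$, one for each ordered pair of adjacent vertices, such that
\begin{equation}\label{eq:flow}
\inn_v-\out_v\ge z_v\max\{1,\out_v\}\qquad\text{for all }v\in S.
\end{equation}
Here $\out_v=\sum_wf_{vw}$ and $\inn_v=\sum_uf_{uv}$, with $\phi$ added to $\inn_O$. Let $\Phi$ be the least supply of a rescue flow. The \emph{flow bound} is $U=\min\{1,1/\Phi\}$.
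\end{definition}

A rescue flow can be built on any spanning tree by working from the leaves to the root, and summing (\ref{eq:flow}) gives $\Phi\ge z(S)>0$. Thus $\Phi$ is the optimum of a feasible linear program with $2n$ constraints. We next describe its dual.

\begin{definition}[Price system]
Given vectors $\mathbf y$ and $\boldsymbol\mu$ indexed by $S$, put $\theta_v=p_v(\mu_v+y_v)$. The pair $(\mathbf y,\boldsymbol\mu)$ is a \emph{price system at level $\lambda\ge0$} if
\[
0\le y_v\le z_v\mu_v\ \text{ for all }v,\qquad
\theta_v\le\mu_u\ \text{ for all adjacent }u,v,\qquad
\theta_O\le\lambda .
\]
\end{definition}

One may think of $y_v$ as a reward at $v$, and of $\theta_v$ and $\mu_v$ as the worth of a Searcher just before and just after she searches $v$. Note that $y_v\le z_v\mu_v$ is equivalent to $\theta_v\le\mu_v$.

\begin{lemma}\label{lem:dual}
The maximum of $y(S)$ over price systems at level $\lambda$ is $\lambda\Phi$.
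\end{lemma}
\begin{proof}
Minimize $\lambda\phi$ over rescue flows. Write (\ref{eq:flow}) as the two constraints $\inn_v-\out_v\ge z_v$ and $\inn_v-\out_v/p_v\ge0$, with multipliers $\alpha_v,\beta_v\ge0$. The dual maximizes $\sum_vz_v\alpha_v$ subject to $\alpha_O+\beta_O\le\lambda$ and to $\alpha_v+\beta_v\le\alpha_u+\beta_u/p_u$ for adjacent $u,v$. Substitute $y_v=z_v\alpha_v$ and $\mu_v=\alpha_v+\beta_v/p_v$. Then $\alpha_v+\beta_v=\theta_v$, and the conditions $\alpha_v,\beta_v\ge0$ become $0\le y_v\le z_v\mu_v$.
\end{proof}

\begin{lemma}\label{lem:hider}
Let $(\mathbf y,\boldsymbol\mu)$ be a price system at level $1$ with $y(S)=\Phi$. The Hider strategy $\mathbf y/\Phi$ holds the payoff to at most $U$ against every search.
\end{lemma}
\begin{proof}
Fix a search $\sigma$, and form a tree by choosing as the parent of each $v\ne O$ a neighbor that precedes it. Put $s_v=P(v,\sigma)$, so that the probability of capture at $v$ is $z_vs_v$. Let $D_v$ be the probability of capture at a proper descendant of $v$, and let $E_v=z_vs_v+D_v$. Clearly $D_v\le s_v$. From $(1+z_v)\theta_v=\mu_v+y_v$ we obtain
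\[
\theta_vE_v-\mu_vD_v-y_vs_v=(\mu_v-\theta_v)(s_v-D_v)\ge0 .
\]
Moreover $\mu_vD_v=\sum_c\mu_vE_c\ge\sum_c\theta_cE_c$, where $c$ ranges over the children of $v$. Hence $y_vs_v\le\theta_vE_v-\sum_c\theta_cE_c$. Summing over $v$ gives $P(\mathbf y,\sigma)\le\theta_OE_O\le1$. So the payoff is at most $1/\Phi$, and it is also at most $1$.
\end{proof}

\subsection{Examples}\label{sec:ex}

Reducing a rescue flow around a directed cycle preserves (\ref{eq:flow}), so some optimal flow is acyclic. On a tree, such a flow is directed away from the root, and we find it by imposing equality in (\ref{eq:flow}) from the leaves upward.

\subsubsection{Stars and paths}
Consider a star centered at $O$, with $m\ge2$ leaves of probability $1/2$. Then $U=p_O/m$, while $V=p_O(1-2^{-m})/m$ by Theorem~3 of \cite{L20}. So $V/U\to1$ as $m\to\infty$.

Now consider a path rooted at one end, with $z_v=1/n$ for all $v$. The $i$th vertex from the far end has inflow $i/n$, so $U=1$. But $V=(1+1/n)^{-n}$, so $V/U\to1/e$.

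\subsubsection{Graphs in which every vertex is dangerous}
Take an acyclic optimal flow on any graph, and note that $\out_v\le p_v\inn_v$. Let the Searcher follow a random path from $O$, moving from $v$ to $w$ with probability $f_{vw}/(p_v\inn_v)$ and ending the path with the remaining probability. By induction along the flow, the path brings her to $v$ uncaptured with probability $\inn_v/\Phi\ge z_v/\Phi$. She therefore rescues a target at $v$ with probability at least $(1-p_v)/\Phi$, and
\[
(1-\max_vp_v)\,U\le V\le U .
\]
The flow bound is thus nearly exact when all the $p_v$ are small. The hard case is when safe and dangerous vertices are mixed.

\subsubsection{A graph on which every spanning tree is poor}
Take layers $L_0=\{O\},L_1,\dots,L_d$, with $|L_i|=2^{d-i}$ for $i\ge1$, so that $n=2^d$. Join consecutive layers completely, and let every $p_v$ be $1/2$. Searching one uniformly random vertex of each layer in turn guarantees $2^{-d-1}$. Hiding in $L_d$ concedes no more, so $V=2^{-d-1}$.

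Let $T$ be a spanning tree, in which $v$ has depth $\delta(v)$. Put $y_v=\mu_v=2^{\delta(v)}$ if $v$ has no children, and otherwise put $y_v=0$ and $\mu_v=2^{\delta(v)+1}$. This is a price system on $T$ at level $1$. Every vertex lies on a path from $O$ to a childless vertex, so $y(S)\ge\frac12\sum_v2^{\delta(v)}\ge d\,2^{d-1}$. By Lemmas~\ref{lem:dual} and~\ref{lem:hider}, the value of the game on $T$ is at most $4V/\log_2n$.

\section{The Game with One Target}\label{sec:one}

Fix a Hider strategy $\mathbf x$. We will construct a search with payoff at least $U/e$ against it. The idea is to regard $\mathbf x$ as a fluid and spread it out until it forms a price system. The fluid moves only within connected sets of low risk, and the record of these movements tells the Searcher where to go.

\subsection{The Spreading Procedure}

Add an auxiliary vertex $*$, adjacent only to $O$. Place an amount $x_v$ of fluid at each $v\in S$ and none at $*$. We write $y_v$ for the amount currently at $v$. The \emph{origin} of a portion of fluid is the vertex where it started.

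The procedure maintains a \emph{level} $\lambda$, which never increases. At any time, each vertex is \emph{open}, \emph{closed} or \emph{retired}, or else belongs to a \emph{cluster}. Clusters are disjoint connected subsets of $S$. Each cluster is either \emph{loose} or \emph{attached} to one open vertex. The \emph{group} $B_g$ of an open vertex $g$ consists of $g$ and the clusters attached to it, and we put $Y_g=z(B_g\setminus\{g\})$.

To \emph{close} an open vertex $g$ is to declare it closed, to set $\mu_g=\lambda$ and $\theta_g=p_g(\mu_g+y_g)$, and to make its attached clusters loose. We take $p_*=1$.

\begin{definition}[Spreading procedure]
Start with all vertices open and $\lambda>\max_vx_v/z_v$. Until $*$ is closed, apply the first applicable rule below, breaking ties arbitrarily.
\begin{enumerate}
\item[\textup{(R1)}] If a group $B_g$ is adjacent to a closed vertex $h$ with $\theta_h\ge\lambda$, close $g$ and call $h$ its \emph{successor}.
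\item[\textup{(R2)}] If a group $B_g$ is adjacent to a loose cluster $K$, attach $K$ to $g$ when $Y_g+z(K)\le1$. When $Y_g+z(K)>1$, close $g$ and call the set $K$ its \emph{successor}.
\item[\textup{(R3)}] If an open vertex $g\ne*$ has $y_g=\lambda z_g$, turn $B_g$ into a single loose cluster.
\item[\textup{(R4)}] Retire every vertex $v$ of every loose cluster, setting $\mu_v=\lambda$. Then lower $\lambda$ continuously. As it falls, each vertex $v$ of an attached cluster keeps an amount $\lambda z_v$ and passes its surplus to the open vertex of its group. Stop as soon as \textup{(R1)} or \textup{(R3)} applies or $\lambda=0$. If $\lambda=0$, close $*$ with no successor.
\end{enumerate}
At the end, set $\mu_v=\mu_*$ for every vertex that is neither closed nor retired.
\end{definition}

Clusters are never split, a group only grows while its vertex is open, and the fluid at a closed or retired vertex never changes. Each rule preserves the following properties.
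\begin{enumerate}
\item[(P1)] Every group $B_g$ is connected and has $Y_g\le1$.
\item[(P2)] We have $y_v=\lambda z_v$ if $v$ is in a cluster, and $y_g\le\lambda z_g$ if $g\neq*$ is open.
\item[(P3)] The fluid in a cluster has its origin in that cluster. The fluid at an open vertex $g$ has its origin in $B_g$.
\end{enumerate}

For example, suppose all the fluid starts at the far end of a long path of low-risk vertices. It spreads toward the root in one growing cluster $K$ until $z(K)>1$. The next vertex is then closed with successor $K$, and the remaining vertices are closed in turn by (R1).

Apart from attachments, each use of (R1), (R2) or (R3) removes an open vertex, so there are at most $n+1$ such steps. At most $n$ attachments occur between two of them, and each use of (R4) is followed by one of them or ends the procedure. Hence there are $O(n^2)$ steps. Rule (R4) stops at $0$, at some $\theta_h$, or at $(y_g+\lambda Y_g)/(z_g+Y_g)$ for some open $g\ne*$. Each step thus applies to the stored numbers a linear map whose coefficients have polynomial encoding length, and the procedure runs in polynomial time for rational $\mathbf x$. Origins are needed only in the analysis.

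\begin{lemma}\label{lem:prices}
At the end of the procedure, $\mu_*+y_*\ge U$.
\end{lemma}
\begin{proof}
We show that the restriction of $(\mathbf y,\boldsymbol\mu)$ to $S$ is a price system at level $\mu_*$. By (P2), $0\le y_v\le z_v\mu_v$ for $v\in S$, so $\theta_v\le\mu_v$. It remains to prove that $\theta_v\le\mu_u$ whenever $v\in S$ is adjacent to $u\in S\cup\{*\}$.

Suppose not. Then $\mu_v\ge\theta_v>\mu_u\ge\mu_*$, so $v$ was closed or retired at level $\mu_v$. If $v$ was retired, then (R2) did not apply at that moment, so $u$ was in no group. Thus $u$ was closed or retired no later than $v$, giving $\mu_u\ge\mu_v$, a contradiction. If $v$ was closed, consider the period in which (R4) lowers the level through the interval $(\mu_u,\theta_v)$. During it $u$ is neither closed nor retired, and no cluster is loose while the level falls. So $u$ lies in a group and (R1) applies, which would have stopped the level from falling.

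The total amount of fluid is $1$. By Lemma~\ref{lem:dual},
\[
1=y(S)+y_*\le\mu_*\Phi+y_*\le(\mu_*+y_*)/U. \qedhere
\]
\end{proof}

\subsection{Constructing the Search}

We first show that a cluster is worth searching for its own fluid.

\begin{lemma}\label{lem:cluster}
Every cluster $K$ satisfies $e\,z(K)\pi(K)\ge\min\{1,z(K)\}$.
\end{lemma}
\begin{proof}
If $z(K)\le1$, this follows from (\ref{eq:odds}). Otherwise, $K$ was formed by (R3) from a group $B_g$ with $Y=Y_g\le1$ and $z_g>1-Y$. The ratio $(Y+z)/(1+z)$ is non-decreasing in $z$, so
\[
e\,z(K)\pi(K)\ge e^{1-Y}\,\frac{Y+z_g}{1+z_g}\ge\frac{e^{1-Y}}{2-Y}\ge1. \qedhere
\]
\end{proof}

Let $g_0=*$, and let $g_{j+1}$ be the successor of $g_j$ for as long as that successor is a vertex. Since $g_{j+1}$ was closed before $g_j$, the sequence ends at some $g_m$. Either the successor of $g_m$ is a cluster $K$, or there is no successor, in which case $m=0$ and $\mu_*=0$. Let $B_j$ be the group of $g_j$ at the moment it was closed, and write $\mu_j,y_j,\theta_j$ for $\mu_{g_j},y_{g_j},\theta_{g_j}$.

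\begin{definition}[Successor search]
The search $\sigma_{\mathbf x}$ proceeds in stages. Stage $0$ searches $B_0\setminus\{*\}$. For $1\le j\le m$, stage $j$ searches $g_j$ and then the unsearched vertices of $B_j$. Stage $m+1$ searches the unsearched vertices of $K$, if $K$ exists.
\end{definition}

The sets $B_j$ and $K$ are connected, $g_{j+1}$ is adjacent to $B_j$, and $K$ is adjacent to $B_m$. As $O$ is the only neighbor of $*$, the vertices within each stage can be ordered so that $\sigma_{\mathbf x}$ is a search.

The sets $B_j$ may overlap, because a cluster released by one group can join another. The next proof must therefore avoid counting any fluid twice.

\begin{lemma}\label{lem:search}
$e\,P(\mathbf x,\sigma_{\mathbf x})\ge\mu_*+y_*$.
\end{lemma}
\begin{proof}
If $i<j\le m$, then $B_i$ was recorded after $g_j$ was closed. So $g_j\notin B_i$, and each cluster of $B_j$ is either disjoint from $B_i$ or contained in one of its clusters. The same alternative holds for $K$ and every $B_i$. Hence each cluster of $B_j$ is either entirely searched before stage $j$, or entirely unsearched, in which case we call it \emph{new}. Likewise $K$ is either new or entirely searched before stage $m+1$.

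For $j\le m$, let $N_j$ be the union of the new clusters of $B_j$, and put $t_j=z(N_j)$. Then $t_j\le1$ by (P1). For $j\le m+1$, put $a_j=t_0+\dots+t_{j-1}$, with $a_0=0$.

For $j\le m$, let $F_j$ be the fluid lying on $\{g_j\}\cup N_j$ when $g_j$ is closed. By (P2) its amount is $|F_j|=y_j+\mu_jt_j$, and by (P3) its origin is in $B_j$. If $K$ exists and is new, let $F_{m+1}$ be the fluid in $K$ when $g_m$ is closed. Otherwise let $F_{m+1}$ be empty.

These portions of fluid are disjoint. Indeed, let $i<j$. The part of $F_j$ at $g_j$ stays there, so it is not on $B_i$ when $g_i$ is closed. The rest of $F_j$ has its origin in clusters that are new at stage $j$, hence outside $B_i$, whereas $F_i$ has its origin in $B_i$.

Let $A_j$ be the set searched in stage $j$, and define
\[
R_j=e\sum_{i=j}^{m+1}|F_i|\,\pi(A_j\cup\dots\cup A_i)\ge0 .
\]
All origins of $F_i$ have been searched by the end of stage $i$, so $e\,P(\mathbf x,\sigma_{\mathbf x})\ge R_0$. We claim that
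\begin{equation}\label{eq:claim}
R_{j+1}\ge\mu_j(1-a_{j+1})\qquad\text{for }j=m,m-1,\dots,0 .
\end{equation}

First take $j=m$. If there is no successor, then $\mu_m=0$ and (\ref{eq:claim}) holds. Otherwise put $Y=z(B_m\setminus\{g_m\})$. Then $a_{m+1}\ge Y$, and $Y+z(K)>1$ by (R2). If $K$ is not new, then $a_{m+1}\ge Y+z(K)>1$, because $K$ is disjoint from $B_m$, and again (\ref{eq:claim}) holds. If $K$ is new, Lemma~\ref{lem:cluster} gives
\[
R_{m+1}=e\mu_mz(K)\pi(K)\ge\mu_m\min\{1,z(K)\}\ge\mu_m(1-Y)\ge\mu_m(1-a_{m+1}).
\]

Now suppose that (\ref{eq:claim}) holds for $j$. By convexity, $e^t\le1+(e-1)t$ for $t\in[0,1]$. Using this and (\ref{eq:odds}),
\begin{align*}
R_j/p_{g_j}&\ge e^{-t_j}\bigl(e(y_j+\mu_jt_j)+R_{j+1}\bigr)\\
&\ge e^{1-t_j}y_j+\mu_je^{-t_j}\bigl(1+(e-1)t_j\bigr)-\mu_ja_je^{-t_j}\\
&\ge y_j+\mu_j-\mu_ja_j\\
&\ge(\mu_j+y_j)(1-a_j).
\end{align*}
That is, $R_j\ge\theta_j(1-a_j)$. If $j\ge1$, then $\theta_j\ge\mu_{j-1}$ by (R1). This gives (\ref{eq:claim}) for $j-1$ when $a_j\le1$, and when $a_j>1$ it follows from $R_j\ge0$. The claim is proved, and for $j=0$ the same calculation gives $R_0\ge\mu_*+y_*$.
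\end{proof}

\subsection{Approximate Solution of the Game}

\begin{theorem}\label{thm:main}
On every graph, the value of the search and rescue game with one target satisfies
\[
U/e\le V\le U,
\]
and neither constant can be improved. For each fixed rational $c>e$, one can compute in polynomial time a Hider strategy that concedes at most $U$ and a Searcher strategy that guarantees at least $U/c$.
\end{theorem}
\begin{proof}
The upper bound and the Hider strategy come from Lemmas~\ref{lem:dual} and~\ref{lem:hider}, by linear programming. Lemmas~\ref{lem:prices} and~\ref{lem:search} give $P(\mathbf x,\sigma_{\mathbf x})\ge U/e$ for every Hider strategy $\mathbf x$, so $V\ge U/e$ by the minimax theorem. The stars and paths of Section~\ref{sec:ex} show that the constants are exact.

To compute the Searcher strategy, consider the polytope of Hider strategies $\mathbf x$ with $P(\mathbf x,\sigma)\le U/c$ for all searches $\sigma$. It is empty, and for any rational Hider strategy $\mathbf x$ the search $\sigma_{\mathbf x}$ supplies a violated inequality in polynomial time. Given such a separation oracle and a polynomial bound on the encoding length of the inequalities, the ellipsoid method decides emptiness in polynomial time \citep{GLS88}.

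Let $\Sigma$ be the polynomially many searches generated during this computation. The same run is valid for the polytope defined by $\Sigma$ alone, so that polytope is also empty. The matrix game in which the Searcher is confined to $\Sigma$ therefore has value greater than $U/c$, and we solve it by linear programming.
\end{proof}

\subsection{Hardness of the Exact Solution}

Some loss is unavoidable in a polynomial-time solution, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:exact}
Computing $V$ is NP-hard, even when $G$ is bipartite and $p_v=1/2$ for all $v$.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether a cubic graph $Q$ has a proper edge coloring with three colors \citep{H81}. Suppose $Q$ has $m$ edges. Take as \emph{elements} the edges of $Q$ and the pairs $(u,c)$ of a vertex and a color, so that there are $3m$ elements. For each edge $uv$ and color $c$, form the \emph{triple} $\{uv,(u,c),(v,c)\}$. Proper edge colorings correspond to partitions of the elements into $m$ triples. Form $G$ by joining $O$ to every triple, and every triple to its elements.

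In any search, the $j$th element to appear has position at least $1+j+\lceil j/3\rceil$. So hiding at a uniformly random element concedes at most
\[
\omega=\frac1{3m}\sum_{j=1}^{3m}2^{-(1+j+\lceil j/3\rceil)}=\frac7{24}A,
\qquad\text{where }A=\frac1m\sum_{i=1}^m2^{-(4i-2)}.
\]
A search attains $\omega$ only if $m$ triples cover all the elements. Hence $V<\omega$ if there is no proper coloring.

If there is one, permute its colors at random, and search its $m$ triples in random order, following each by its three elements in random order. The payoff is $\omega$ against each element, at least $A/3>\omega$ against each triple, and $1/2$ against $O$. Hence $V=\omega$.
\end{proof}

\section{The Game with Two or More Targets}\label{sec:two}

We now show that Theorem~\ref{thm:main} has no counterpart for $k\ge2$. The obstacle to a reduction is that the Hider may use every vertex, including those added as gadgets. Our graph is designed so that all unwanted pairs of vertices are strictly easier to reach than the wanted ones.

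\subsection{A Coloring Test}

Let $Q$ be a $5$-regular graph on $N$ vertices, and let $r\ge1$. There are $\ell=(5N/2)^r$ tuples $I$ of $r$ edges and $M=N^r$ tuples $J$ of $r$ vertices. A \emph{label} $a$ of $I$ gives, separately in each coordinate, two distinct colors from $\{1,2,3\}$ to the ends of that edge. So $I$ has $6^r$ labels. A label of $J$ is a tuple $b\in\{1,2,3\}^r$. We say that $J$ is \emph{incident} to $I$ if each of its vertices is an end of the corresponding edge. In that case $a$ induces a label $a|_J$ of $J$.

Choose $I$ uniformly, and then choose $J$ uniformly among the tuples incident to $I$. Since $Q$ is regular, $J$ is uniform. Let $\mathrm{val}_r(Q)$ be the maximum of $\Pr[f(I)|_J=f'(J)]$ over all labelings $f$ of the edge tuples and $f'$ of the vertex tuples.

\cite{FHKS02} showed that, for some $\delta>0$, it is NP-hard to distinguish $3$-colorable $5$-regular graphs from those in which every $3$-coloring leaves at least a fraction $\delta$ of the edges monochromatic. In the latter case $\mathrm{val}_1(Q)\le1-\delta/2$. The parallel repetition theorem of \cite{R98} then gives the following known result.

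\begin{lemma}\label{lem:pcp}
There is a constant $\gamma\in[1/4,1)$ for which it is NP-hard to distinguish $5$-regular graphs $Q$ that are $3$-colorable from those with $\mathrm{val}_r(Q)\le\gamma^r$ for all $r$.
\end{lemma}

This test suits us because random permutations of the colors make the label of each $I$ uniform. The device is used by \cite{FHKS02}, following the zero-knowledge technique of \cite{FK98}.

\subsection{The Graph}

We first take $k=2$. Each vertex will have an integer \emph{cost}. Put $\tau=6\ell$ and $C=3\tau+6=18\ell+6$, and note that $\ell\ge15$. Besides the root $O$, of cost $0$, there are four kinds of vertices.

\emph{Main vertices} have cost $2$ and lie in $9\ell+3$ layers. Consecutive layers are completely joined, and $O$ is joined to the first. In order, the layers are:
\begin{itemize}
\item $4\ell+1$ layers of one vertex each, forming the \emph{first corridor};
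\item one layer for each edge tuple $I$, with a \emph{label vertex} $(I,a)$ for each label $a$;
\item $4\ell+1$ layers of one vertex each, forming the \emph{second corridor};
\item a last layer $W$, with a vertex $w_0$ and a vertex $(i,u,c)$ for each coordinate $i$, vertex $u$ of $Q$ and color $c$. Thus $|W|=3rN+1$.
\end{itemize}
A label vertex $(I,a)$ is \emph{compatible} with $w_0$. It is also compatible with $(i,u,c)$ if $u$ is an end of the $i$th edge of $I$ and $a$ gives it color $c$ in that coordinate. No other pairs are compatible.

\emph{Items} have cost $0$. There is an item $(J,b)$ for each vertex tuple $J=(u_1,\dots,u_r)$ and each label $b$. Its neighbors are $w_0$ and the $r$ vertices $(i,u_i,b_i)$.

\emph{Connectors} have cost $\tau$. There is a connector $q_s$ adjacent to $s$ whenever $s$ is $O$ or a main vertex.

\emph{Switches} have cost $1$. For each pair of distinct main vertices $s,s'$ that is not compatible, there is a switch adjacent to $q_O$, $q_s$ and $q_{s'}$.

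Let $n$ be the total number of vertices, and put $\eta=n^{-k}$. A vertex of positive cost $c$ has probability $\eta^c$, and each item has probability $1-1/M$. We take $p_O=1/2$ and omit this common factor from all payoffs.

Call a pair of vertices \emph{critical} if it is compatible, or if it has the form $\{(I,a),(J,a|_J)\}$ with $J$ incident to $I$. Thus a label vertex and an item form a critical pair exactly when all the neighbors of the item are compatible with the label vertex. A \emph{rooted set} is a connected set containing $O$, and its cost is the sum of the costs of its vertices.

\begin{lemma}\label{lem:critical}
Let $H$ be a pair of vertices.
\begin{enumerate}
\item[(i)] If $H$ is not critical, it lies in a rooted set of cost at most $C-1$ that contains no items outside $H$.
\item[(ii)] If $H$ is critical and lies in a rooted set $T$ of cost at most $C$, then $T$ costs exactly $C$ and has at most one vertex in each layer.
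\end{enumerate}
\end{lemma}
\begin{proof}
For (i), start with $\{O,q_O\}$, of cost $\tau$. No corridor vertex is in a compatible pair, so every connector is adjacent to a switch. Any connector or switch can therefore be added at an extra cost of at most $\tau+1$. Any main vertex, or any item by way of $w_0$, can be added at an extra cost of at most $\tau+3$. So if $H$ contains $O$, a connector or a switch, a cost of $3\tau+4$ suffices.

Otherwise, since $H$ is not critical, we can replace each item of $H$ by one of its neighbors so that the resulting one or two main vertices do not form a compatible pair. A single switch then serves both, and the cost is at most $3\tau+5=C-1$.

For (ii), $T$ contains a neighbor of each of its items, so it contains a compatible pair $s,w$, with $s$ a label vertex and $w\in W$. Suppose that exactly $j$ of the two corridors lie wholly in $T$. After the connectors and switches are deleted from $T$, the vertices $O,s,w$ lie in at least $3-j$ components. If $j\le1$, each of these components is adjacent to a connector of $T$. A connector has just one neighbor that is not a switch, so in this case $T$ has at least $3-j$ connectors.

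If $j=1$, the cost is at least $(8\ell+2)+2\tau>C$, which is impossible.

If $j=2$, then $T$ has no connector, since $2(8\ell+2)+\tau>C$. So $T$ meets all $9\ell+3$ layers, and the conclusion follows.

If $j=0$, then $T$ has exactly three connectors, since $4\tau>C$. It also contains $s$, $w$ and at least one switch. These cost $C-1$ in total, so $T$ has no other main vertex, and its connectors are $q_O,q_s,q_w$. Each of $q_s$ and $q_w$ must be adjacent to a switch of $T$, and no switch is adjacent to both. Hence the cost is exactly $C$.
\end{proof}

\subsection{Bounds on the Value}

\begin{lemma}\label{lem:yes}
If $Q$ is $3$-colorable, then $V_2\ge\eta^C6^{-r}/(8|W|)$.
\end{lemma}
\begin{proof}
Any set of at most $M$ items is survived with probability at least $(1-1/M)^M\ge1/4$. The Searcher uses each of the following two strategies with probability $1/2$.

In the first, she chooses a non-critical pair uniformly and searches the set given by Lemma~\ref{lem:critical}(i). Against any non-critical pair this has payoff at least $n^{-k}\eta^{C-1}/4=\eta^C/4$.

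In the second, she applies $r$ independent uniform permutations of the colors to a fixed proper coloring. The resulting colorings, one for each coordinate, label all the tuples $I$ and $J$. She passes through the layers, choosing the vertex given by these labels in each label layer, and a uniformly random vertex of $W$. This costs $C$. If the last vertex is $w_0$, she goes on to search the $M$ items given by the labels.

Each label vertex $(I,a)$ is chosen with probability $6^{-r}$. When it is chosen, all the items $(J,a|_J)$ with $J$ incident to $I$ are among those $M$ items. So the second strategy has payoff at least $\eta^C6^{-r}/(4|W|)$ against any critical pair.
\end{proof}

\begin{lemma}\label{lem:no}
If $\mathrm{val}_r(Q)\le\gamma^r$, then $V_2\le2\eta^C6^{-r}\gamma^{r/2}$.
\end{lemma}
\begin{proof}
The Hider draws $(I,J)$ as in the coloring test, draws a uniform label $a$ of $I$, and chooses $H=\{(I,a),(J,a|_J)\}$. Fix a search, and let $T$ be its longest initial segment of cost at most $C$. If $H\not\subseteq T$, the payoff is at most $\eta^{C+1}$. Since $n\ge6^r\ell\ge12^r$ and $\gamma\ge1/4$, this is at most $\eta^C6^{-r}\gamma^{r/2}$.

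It remains to bound the contribution of the event $H\subseteq T$, and we may assume that $T$ contains a critical pair. By Lemma~\ref{lem:critical}(ii), there is a labeling $f$ such that every label vertex of $T$ has the form $(I,f(I))$. Let $\rho(J,b)$ be the probability that the test draws the vertex tuple $J$ and that $f(I)|_J=b$. Then $\sum_b\rho(J,b)=1/M$, so
\[
\sum_{J,b}\rho(J,b)^2\le\frac1M\sum_J\max_b\rho(J,b)\le\frac{\mathrm{val}_r(Q)}M\le\frac{\gamma^r}M .
\]
Let $\rho_i$ be the value of $\rho$ at the $i$th item of the search. The probability that $H$ contains this item and lies in $T$ is at most $6^{-r}\rho_i$. In that event the payoff is at most $\eta^C(1-1/M)^i$, by Lemma~\ref{lem:critical}(ii). Since $\sum_{i\ge1}(1-1/M)^{2i}\le M$, the Cauchy--Schwarz inequality bounds the total contribution by
\[
\eta^C6^{-r}\sum_i\rho_i(1-1/M)^i\le\eta^C6^{-r}\gamma^{r/2}. \qedhere
\]
\end{proof}

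\begin{theorem}\label{thm:hard}
Fix $k\ge2$ and $\varepsilon\in(0,1)$. Unless every problem in NP can be solved in deterministic quasi-polynomial time, no polynomial-time algorithm approximates $V_k$ within a factor of $2^{(\log n)^{1-\varepsilon}}$ on all graphs with $n$ vertices.
\end{theorem}
\begin{proof}
First let $k=2$. The bounds in Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by the factor
\[
\Delta=\frac{\gamma^{-r/2}}{16(3rN+1)} .
\]
The instance has $n=N^{O(r)}$ vertices and can be written down in time polynomial in $n$. Choose an integer $d\ge2$ with $d/(d+1)>1-\varepsilon$, and put $r=\lceil(\log N)^d\rceil$. Then $\log n=O((\log N)^{d+1})$ and $\log\Delta=\Omega((\log N)^d)$, so $(\log n)^{1-\varepsilon}=o(\log\Delta)$. An algorithm as in the statement would therefore distinguish the two cases of Lemma~\ref{lem:pcp} in time $2^{O((\log N)^{d+1})}$.

For $k>2$, join $k-2$ new leaves to $O$, each of cost $\Lambda$, where $\Lambda$ exceeds the total cost of the old vertices. Count these leaves in $n$. Call a $k$-set critical if it consists of all the new leaves and a critical pair, and replace $C$ by $C+(k-2)\Lambda$. Lemma~\ref{lem:critical} holds as before for $k$-sets containing all the new leaves. Any other $k$-set, together with all the old vertices that are not items, forms a rooted set of cost less than $(k-2)\Lambda$, so part (i) holds for it too. The proofs of Lemmas~\ref{lem:yes} and~\ref{lem:no} now apply to $V_k$ once $M\ge k$, with the new leaves added to the Hider's set and to the start of the Searcher's second strategy.
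\end{proof}

For fixed $k$, the guarantee of an explicitly given mixed Searcher strategy can be evaluated in polynomial time. So Theorem~\ref{thm:hard} also rules out computing Searcher strategies that are optimal within the stated factor.

\section{Conclusion}

With one target, a flow problem determines the value of the search and rescue game on any graph to within a factor of $e$, and both players can efficiently find strategies of essentially this quality. With a second target, no comparable approximation is possible unless NP has quasi-polynomial time algorithms.

The constant $e$ is exact for the flow bound, but we have not shown that it is the best ratio attainable in polynomial time. Does the game with one target have an approximation scheme? The graphs of Section~\ref{sec:two} contain many cycles, so they do not settle the case of several targets on a tree. They also rely on the search being fixed in advance, and it would be interesting to know whether the adaptive Searcher of \cite{LX23} faces the same barrier on general graphs.

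\end{document}
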